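# Specht Modules of Arbitrary Diagrams Need Not Have Specht Series

Claude

*Autonomous unpublished manuscript*

Every finite set of boxes $D$ has a Specht module $S^D$ for a symmetric group and a Schur module $\nabla^D(V)$ for $GL(V)$. James and Peel [JP] proved that, when $D$ is a skew diagram, $S^D$ has a *Specht series*, that is, a filtration whose sections are Specht modules of partitions. Specht series were later found for column-convex diagrams by Reiner and Shimozono [RS1], and for further classes by Billey and Pawlowski [BP]. The decomposition in characteristic zero is known for percentage-avoiding diagrams [RS2] and for forests [L], and a geometric theory is available for northwest diagrams [M] and for diagrams with three rows [KM]. See [G] for the state of the general theory. These works leave open whether every $S^D$ has a Specht series, and whether every $\nabla^D(V)$ has a good filtration. We know of no earlier counterexample to either statement.

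We shall show that both are false. For each $m\ge3$ we construct an explicit diagram $D_m$ with $11m+1$ rows and $16m$ columns. If $p\ge5$ is prime, then $S^{D_p}$ has no Specht series over $\mathbb Z$ or over any field of characteristic $p$. In fact, over such a field it is not even a direct summand of a module with a Specht series (4.4). For Schur modules we obtain counterexamples in every positive characteristic (4.3), with arbitrarily large good filtration dimension (4.5). The problem for Specht modules over fields of characteristic 2 and 3 is not settled here.

Our approach has a parallel in Du and Rui [DR]. They treat Specht modules of Ariki–Koike algebras as cyclic *submodules* of permutation modules, without a cellular basis. They then *lift* level 1 results by multiplying the generators by an element which can afterwards be cancelled. For a general diagram no basis is known, but the realization as a submodule survives. Our Lifting Theorem (2.3) uses extra columns as the cancellable factor. It allows us to prescribe the rows in which each letter may occur, and we use this freedom to make the letters move like the pieces of a sliding puzzle on a cycle.

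The use of extra columns to impose zeros is suggested by flagged Schur modules [KP], [M]. The control rows of §3 are in the spirit of the gadgets of complexity theory, and the cyclic group of a puzzle on a cycle appears in [W]. The passage between symmetric and general linear groups is due to Kleshchev–Nakano [KN] and Hemmer–Nakano [HN].

## 1. Specht modules of diagrams

A *diagram* $D$ consists of a finite ordered set $I$ of *rows* and a finite family $(C_j)$ of subsets of $I$, called *columns*. Columns may be repeated. The *boxes* are the pairs $(i,j)$ with $i\in C_j$, and we denote their number by $N$.

Take a set of $N$ *letters*, and an indeterminate $x_i(l)$ for each row $i$ and letter $l$. For $C\subseteq I$ and a sequence $\mathbf l$ of $|C|$ letters, write $[C\,|\,\mathbf l]=\det(x_i(l))_{i\in C,\,l\in\mathbf l}$. A *tableau* $\mathbf t$ is a filling of the boxes. If $\mathbf t_j$ is its $j$-th column, put
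$$z_{\mathbf t}=\prod_j\,[C_j\,|\,\mathbf t_j].\tag{1.1}$$
The group $\mathfrak S_N$ acts on the left by permuting the letters.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $V$ be a finite-dimensional $k$-space. We also use (1.1) for tableaux filled with vectors. Then $x_i(v)$ is linear in $v\in V$, and $z_{\mathbf t}$ lies in the symmetric algebra $\operatorname{Sym}(k^I\otimes V)$.

**(1.2) Definition.** For a commutative ring $R$, the *Specht module* $S^D_R$ is the $R$-span of the $z_{\mathbf t}$ in which every letter is used once. The *Schur module* $\nabla^D(V)$ is the $k$-span of the $z_{\mathbf t}$ with entries in $V$.

Thus $S^D_R$ is a cyclic submodule of a permutation module. It is isomorphic to $R\mathfrak S_N\,yx$, where $x$ is the sum over the row stabilizer and $y$ is the signed sum over the column stabilizer. For the Young diagram of a partition $\lambda$ we obtain the usual Specht module $S^\lambda_R$ (compare [DR, (1.10)]) and the dual Weyl module $\nabla^\lambda(V)$. A *Specht series* is a filtration with sections of the form $S^\lambda_R$. A *good filtration* is one with sections of the form $\nabla^\lambda(V)$.

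Let $\mathfrak S_N$ act on $V^{\otimes N}$ on the right by $(w_1\otimes\cdots\otimes w_N)\sigma=w_{\sigma1}\otimes\cdots\otimes w_{\sigma N}$. Substituting the vector $w_l$ for the letter $l$ defines a $GL(V)$-homomorphism
$$\operatorname{ev}:V^{\otimes N}\otimes_{k\mathfrak S_N}S^D_k\longrightarrow\nabla^D(V).\tag{1.3}$$

We need two known results. The first is the contravariant dual of results in [KN] and [HN, §3].

**(1.4) Theorem.** *Let $p\ge5$ and let $\lambda$ be a partition of $r$. Then*
$$V^{\otimes r}\otimes_{k\mathfrak S_r}S^\lambda_k\cong\nabla^\lambda(V)\quad\text{and}\quad\operatorname{Tor}_1^{k\mathfrak S_r}(V^{\otimes r},S^\lambda_k)=0.$$
*Hence, if $M$ has a Specht series, then $V^{\otimes r}\otimes_{k\mathfrak S_r}M$ has a good filtration.*

The second holds because good filtrations restrict to Levi subgroups and dual Weyl modules have no higher cohomology [J, II.4.24, II.4.13].

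**(1.5) Theorem.** *Let $V=W_1\oplus\cdots\oplus W_r\oplus V'$ and $G=\prod_iSL(W_i)$. If the $GL(V)$-module $X$ has a good filtration, then $H^n(G,X)=0$ for all $n>0$.*

## 2. The Lifting Theorem

Let $E$ be a diagram with row set $Y$ and letter set $L\supseteq\{1,\dots,m\}$. We call $1,\dots,m$ the *tokens*. A *colouring* of $E$ consists of:

- a finite set $A$ of colours, containing a colour $0$;
- a colour $a(l)\in A$ for each $l\in L$, such that the letters of colour $0$ are exactly the tokens;
- a subset $Y_a\subseteq Y$ for each $a\in A$.

We say that the row $y$ *admits* the colour $a$ if $y\in Y_a$. Let $\rho$ be the ring homomorphism which sends $x_y(l)$ to zero if $y\notin Y_{a(l)}$, and fixes it otherwise.

Choose disjoint sets $Z_a$ ($a\in A$) with $|Z_0|=m$ and $|Z_a|=1$ for $a\ne0$, and put
$$I=Y\sqcup\bigsqcup_{a\in A}Z_a,\qquad B_a=I\setminus(Y_a\cup Z_a).\tag{2.1}$$
The *lift* of $E$ is the diagram $D$ with row set $I$ whose columns are those of $E$, together with one column $B_{a(l)}$ for each $l\in L$. Let $N$ be its number of boxes. As the letters of $D$ we take the disjoint union of the sets
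$$L_l=\{l\}\cup\{(l,i)\mid i\in B_{a(l)}\},\qquad l\in L.$$

From now on, $V$ has basis $\{v_i\}_{i\in I}$, and $V_a$ is the span of the $v_i$ with $i\in Z_a$. For $a\neq0$, write $v_a$ for the basis vector of $V_a$. Put $W=V_0$ and $G=SL(W)$, acting trivially on the basis vectors outside $W$.

Let $f$ be a polynomial in the $x_y(l)$ of degree one in each letter $l\in L$. For $u=w_1\otimes\cdots\otimes w_m\in W^{\otimes m}$, define $f(u)$ by substituting $w_l$ for each token $l$, and $v_{a(l)}$ for every other letter $l$. This is linear in $u$, and $(\sigma f)(u)=f(u\sigma)$ for $\sigma\in\mathfrak S_m$.

Let $\varepsilon$ be the algebra endomorphism of $\operatorname{Sym}(k^I\otimes V)$ which sends $x_i(v_j)$ to zero if

- $j\in Y$ and $i\ne j$, or
- $j\in Z_a$ and $i\in B_a$ for some $a$,

and fixes the other variables. It commutes with $G$, and $\varepsilon f(u)=(\rho f)(u)$.

**(2.2) Lemma.** *Let $a\in A$. Then $\varepsilon x_i(v_j)=0$ whenever $i\in B_a$ and $j\notin B_a$. Moreover,*
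$$\Delta_a=\varepsilon[B_a\,|\,(v_j)_{j\in B_a}]$$
*is a non-zero $G$-invariant.*

*Proof.* If $j\notin B_a$, then either $j\in Z_a$, or $j\in Y_a$ and so $j\ne i$. In both cases $\varepsilon x_i(v_j)=0$. Since $\varepsilon$ fixes every $x_j(v_j)$, we have $\Delta_a\neq0$. Finally, $B_a$ either contains $Z_0$ or is disjoint from it, so the minor is $G$-invariant. ∎

Let $M$ denote either $S^D_k$ or $k\otimes_{\mathbb Z}S^D_{\mathbb Z}$. In the second case, ev means the composite of (1.3) with the map induced by $M\to S^D_k$.

**(2.3) Lifting Theorem.** *Let $f\in S^E_{\mathbb Z}$. There are a $G$-homomorphism $\pi:\nabla^D(V)\to\varepsilon\nabla^E(V)$ and a linear map $\theta:W^{\otimes m}\to V^{\otimes N}\otimes_{k\mathfrak S_N}M$ with the following properties.*

(a) *$\pi\operatorname{ev}\theta(u)=\varepsilon f(u)$ for all $u$. If $\varepsilon f(u)=0$, then $\operatorname{ev}\theta(u)=0$.*

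(b) *If $\xi\in\mathbb Z\mathfrak S_m$ and $\xi\rho(f)=0$, then $\theta(u\xi)=0$ for all $u$.*

(c) *$\operatorname{ev}\theta$ is a $G$-homomorphism. If $p\ne2$, so is $\theta$.*

*Proof.* Put $\Delta=\prod_{l\in L}\Delta_{a(l)}$, and let $\mathbf t$ be a tableau of $D$ filled with basis vectors. By (2.2), $\varepsilon z_{\mathbf t}=0$ unless each added column $B_a$ contains exactly the vectors $v_j$ with $j\in B_a$. In that case
$$\varepsilon z_{\mathbf t}=\pm\Delta\,\varepsilon z_{\mathbf t|E}.$$
So $\pi(\phi)=\Delta^{-1}\varepsilon(\phi)$ defines a $G$-homomorphism $\nabla^D(V)\to\varepsilon\nabla^E(V)$.

Next, define a ring homomorphism $\Phi$ on the polynomials in the $x_y(l)$, $y\in Y$, $l\in L$. With $B=B_{a(l)}$, set
$$\Phi(x_y(l))=\det\begin{pmatrix}x_y(l)&\big(x_y((l,j))\big)_{j\in B}\\[2pt] \big(x_i(l)\big)_{i\in B}&\big(x_i((l,j))\big)_{i,j\in B}\end{pmatrix}.\tag{2.4}$$
Expansion along the first row gives
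$$\Phi(x_y(l))=\sum_{l'\in L_l}\pm\, x_y(l')\,[B\,|\,L_l\setminus\{l'\}],$$
with signs independent of $y$. A minor is linear in each of its letters. Hence $\Phi$ sends each generator $z_{\mathbf t}$ of $S^E_{\mathbb Z}$ to a signed sum of generators of $S^D_{\mathbb Z}$, and so
$$F:=\Phi(f)\in S^D_{\mathbb Z}.$$
If $y\notin Y_{a(l)}$, then $y\in B$ and the matrix in (2.4) has two equal rows. Therefore $F=\Phi(\rho f)$.

For $u=w_1\otimes\cdots\otimes w_m$, let $\hat u\in V^{\otimes N}$ be the pure tensor with factor $w_l$ at each token $l$, factor $v_{a(l)}$ at every other $l\in L$, and factor $v_i$ at each letter $(l,i)$. Define
$$\theta(u)=\hat u\otimes F.$$

Embed $\mathfrak S_m$ in $\mathfrak S_N$ by letting $\sigma$ send $l\mapsto\sigma l$ and $(l,i)\mapsto(\sigma l,i)$ for each token $l$. Then $\Phi$ is $\mathfrak S_m$-equivariant and $\widehat{u\sigma}=\hat u\sigma$. Thus $\theta(u\xi)=\hat u\otimes\Phi(\xi\rho f)$, which proves (b).

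Apart from the factors at the tokens, $G$ moves only the factors of $\hat u$ at the letters $(l,i)$ with $i\in Z_0$, where $l$ is not a token. For each such $l$ these $m$ factors form a basis of $W$. By (2.4), $\operatorname{ev}(\hat u\otimes F)$ is an alternating function of them. If $p\ne2$, the same is true of $\hat u\otimes F$, because $F$ changes sign under every transposition of $L_l$. Since the elements of $G$ have determinant 1, (c) follows.

Finally, $\operatorname{ev}\theta(u)$ is the image of $(\rho f)(u)=\varepsilon f(u)$ under an algebra homomorphism $\Psi$. For $y\in Y_a$ and $v\in V_a$, the element $\Psi(x_y(v))$ is the determinant (2.4) with $v$ in place of $l$ and $v_j$ in place of $(l,j)$. This gives the second assertion of (a). By (2.2), $\varepsilon$ kills the first column of that matrix below its top entry, so
$$\varepsilon\Psi(x_y(v))=\Delta_a\,x_y(v).$$
As $f$ has degree one in each letter, $\varepsilon\operatorname{ev}\theta(u)=\Delta\,\varepsilon f(u)$. This is the first assertion of (a). ∎

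## 3. A cyclic diagram

Fix $m\ge3$ and let $c=(1,2,\dots,m)\in\mathfrak S_m$. We now define a coloured diagram $E_m$.

There are $m+1$ *ring rows* $y_0,\dots,y_m$, with $y_{m+1}=y_0$. There are $m$ *main columns* $C_1,\dots,C_m$, with $C_0=C_m$. The ring rows in these columns are
$$\{y_j,y_{j+1}\}\ \text{ in }C_j\quad(1\le j<m),\qquad\{y_m,y_0,y_1\}\ \text{ in }C_m.\tag{3.1}$$
So $y_0$ has one box, and $y_i$ has two boxes for $i\ge1$, in $C_{i-1}$ and $C_i$.

Take letters $a_1,\dots,a_m,h$, each having its own colour, which we denote by the same symbol. The row $y_0$ admits the colours $0$ and $h$. For $i\ge 1$, the row $y_i$ admits $0$, $h$ and $a_i$. With $a_{m+1}=a_1$, put
$$A_j=\{a_j,h,a_{j+1}\},\qquad r_j=1\ \ (j<m),\qquad r_m=2.$$
Thus $C_j$ has $r_j+1$ boxes in ring rows, and $A_j$ is the set of non-zero colours admitted by these rows.

For each $j\in\{1,\dots,m\}$ we add a column $C_j^*$ and two kinds of *control rows*.

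- For each $a\in A_j$ there is a *sensor row* $s_{j,a}$, with one box in $C_j$ and one in $C_j^*$. It admits $a$ and a new colour $b_{j,a}$, which no other row admits.
- There are $3-r_j$ *link rows*. For $j<m$, one admits $\{a_j,h\}$ and the other admits $\{h,a_{j+1}\}$. For $j=m$, the single link row admits $A_m$. Each link row has one box in $C_j^*$, and $r_j$ further boxes, each of which is a column by itself.

Every control row has as many boxes as it admits colours. For each control row $y$ and each colour $a$ admitted by $y$, introduce a letter $l_{y,a}$ of colour $a$. The letters of $E_m$ are these, together with $a_1,\dots,a_m,h$ and the $m$ tokens.

The diagram $E_m$ has $6m$ rows, $4m$ columns, $12m$ boxes and $4m+1$ non-zero colours. Let $D_m$ be its lift. It has $11m+1$ rows and $16m$ columns.

Define the monomials
$$\mu=\prod_{y,a}x_y(l_{y,a})\prod_{i=1}^mx_{y_i}(a_i),\qquad P_j=x_{y_j}(h)\prod_{i=1}^{j}x_{y_{i-1}}(i)\prod_{i=j+1}^{m}x_{y_i}(i)\quad(0\le j\le m).\tag{3.2}$$
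In $P_j$ the "hole" $h$ is in row $y_j$, and the tokens occupy the other ring rows in order. Put $P_{m+1}=cP_0$. For $0\le j\le m$, the monomial $P_{j+1}$ is obtained from $P_j$ by exchanging the hole with the token in row $y_{j+1}$. So one circuit of the hole permutes the tokens by $c$.

**(3.3) Lemma.** *There is an element $f\in S^{E_m}_{\mathbb Z}$ with $\rho(f)=(1-c)\,\mu P_0$.*

*Proof.* For $0\le j\le m$ we construct a tableau $\mathbf t^{(j)}$ such that
$$\rho(z_{\mathbf t^{(j)}})=\pm\,\mu\,(P_j-P_{j+1}).\tag{3.4}$$
The lemma then follows by summing with suitable signs.

Place $a_i$ in row $y_i$, in the column $C_{i-1}$ if $i\le j$ and in the column $C_i$ if $i>j$. Each ring row now has one vacant box. The vacant boxes of $y_j$ and $y_{j+1}$ lie in $C_j$, and every other main column has exactly one vacant ring box. Fill the vacant boxes with the hole and the tokens, in the rows prescribed by $P_j$. Then the ring boxes of each $C_i$ contain one token and a subset $A_i'\subseteq A_i$ of size $r_i$.

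Each control row $y$ receives its own letters $l_{y,a}$, as follows. In the row $s_{i,a}$, put the letter of colour $a$ in $C_i^*$ if $a\in A_i'$, and in $C_i$ otherwise. Arrange the link rows so that their boxes in $C_i^*$ carry the $3-r_i$ colours of $A_i\setminus A'_i$. This is possible for every $A_i'$, by the choice of the colours they admit.

Now each of $C_i$ and $C_i^*$ contains exactly one letter of each colour in $A_i$. Consider a term of the minor of either column which survives $\rho$. If the column has a letter of colour $b_{i,a}$, this letter must lie in row $s_{i,a}$. If it has none, then $s_{i,a}$ must take the letter of colour $a$. So the sensor rows keep their entries.

In $C_i^*$ only the link rows remain. They also keep their entries, since two link rows admit only one colour in common. In $C_i$ only the ring rows remain, and among these a letter $a_n$ is admitted only by $y_n$. This forces all the entries when $C_i\ne C_j$. In $C_j$ it leaves the hole and one token, which may occupy $y_j$ and $y_{j+1}$ in either order, with opposite signs. This proves (3.4). ∎

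Keep the notation of §2, applied to $E_m$, and put
$$U=W^{\otimes m}(1-c).$$
As $j$ runs over $0,\dots,m$ and $u$ runs over the standard basis of $W^{\otimes m}$, the monomials $(\mu P_j)(u)$ are distinct. Define a linear map $\kappa:\operatorname{Sym}(k^Y\otimes V)\to W^{\otimes m}$ by
$$\kappa\big((\mu P_j)(u)\big)=u,\qquad\kappa(\text{any other monomial})=0.\tag{3.5}$$
The span of the monomials $(\mu P_j)(u)$ and the span of the other monomials are both $G$-stable, so $\kappa$ is a $G$-homomorphism. Also $\kappa\varepsilon=\kappa$, because $\varepsilon$ kills no variable occurring in any $(\mu P_j)(u)$.

**(3.6) Lemma.** *We have $\kappa\big(\nabla^{E_m}(V)\big)\subseteq U$.*

*Proof.* Let $\mathbf t$ be a tableau filled with basis vectors. We may assume that no column has a repeated entry, for otherwise $z_{\mathbf t}=0$. Then
$$z_{\mathbf t}=\sum_{\mathbf s}\pm\, x^{\mathbf s},$$
where $\mathbf s$ runs over the rearrangements of $\mathbf t$ within columns and $x^{\mathbf s}$ is the monomial of $\mathbf s$.

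Suppose that $\kappa(x^{\mathbf s})\neq0$. Then each control row of $\mathbf s$ contains $v_a$ once for each colour $a$ that it admits. For $i\ge1$, the row $y_i$ contains $v_{a_i}$. The remaining $m+1$ ring boxes, one in each ring row, contain $v_h$ and $m$ vectors from $W$.

We claim that each main column contains exactly one vector from $W$. Suppose that $a\in A_j$ and that $v_a$ lies in a ring box of $C_j$. Since the entries of $C_j$ are distinct, the copy of $v_a$ in row $s_{j,a}$ lies in $C_j^*$. The link rows supply $3-r_j$ further entries of $C_j^*$ with colours in $A_j$, and the entries of $C_j^*$ are distinct. As $|A_j|=3$, there are at most $r_j$ such colours $a$. Hence at least one of the $r_j+1$ ring boxes of $C_j$ contains a vector from $W$. There are $m$ main columns and $m$ such entries, so the claim follows.

In particular, the ring box containing $v_h$ shares its column with exactly one vector from $W$. These two entries lie in rows $y_j$ and $y_{j+1}$ for some $0\le j\le m$. This is clear in $C_1,\dots,C_{m-1}$. In $C_m$ the third ring box contains $v_{a_1}$ or $v_{a_m}$, so it is not in row $y_0$.

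Exchanging the two entries defines a sign-reversing involution on the tableaux $\mathbf s$ with $\kappa(x^{\mathbf s})\neq0$. Each orbit contributes a term
$$\pm\big((\mu P_j)(u)-(\mu P_{j+1})(u)\big)$$
to $z_{\mathbf t}$. The image of this term under $\kappa$ is $0$ if $j<m$, and is $\pm u(1-c)$ if $j=m$. ∎

## 4. Specht series and good filtrations

In this section $m\ge3$ is divisible by $p$, and either $m$ is odd or $p=2$. Thus the sign character is trivial on $C=\langle c\rangle$ over $k$.

Put $\nu=1+c+\cdots+c^{m-1}$ and $J=k\mathfrak S_m(1-c)$. Choose representatives $g$ for the cosets $gC$, and put
$$\zeta=\sum_g\operatorname{sgn}(g)\,g,\qquad\tilde J=J+k\zeta.$$
The image of $\zeta$ in $k\mathfrak S_m/J=k[\mathfrak S_m/C]$ spans a copy of the sign module. Hence $\tilde J$ is a left ideal with $\tilde J/J\cong\operatorname{sgn}$. Let $\tilde U=W^{\otimes m}\tilde J$.

**(4.1) Lemma.** *The map $u\mapsto u\zeta$ induces an isomorphism $\Lambda^mW\cong\tilde U/U$. The resulting sequence of $G$-modules*
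$$0\longrightarrow U\longrightarrow\tilde U\longrightarrow k\longrightarrow0\tag{4.2}$$
*does not split. In particular, $H^1(G,U)\ne0$.*

*Proof.* Since $m\ge3$, the group $C$ contains no transposition. So a transposition has no fixed point on $\mathfrak S_m/C$. If a pure tensor $u$ has two equal factors, the terms of $u\zeta$ therefore cancel in pairs modulo $U$.

Let $u_0$ be the tensor product of the basis vectors of $W$. The tensors $u_0g$ lie in distinct $C$-orbits, so $u_0\zeta\notin U$. This proves the first assertion.

A $G$-invariant in $W^{\otimes m}$ has weight zero and is fixed by the signed permutation matrices in $G$. It is therefore a multiple of
$$u_0\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)\sigma=u_0\zeta\nu\equiv m\,u_0\zeta=0\pmod U.$$
So every invariant lies in $U$, and (4.2) does not split. ∎

Now apply (2.3) to the element $f$ of (3.3), with $D=D_m$. Put $\tau=\kappa\pi$. By (3.6) and the equality $\kappa\varepsilon=\kappa$, this is a $G$-homomorphism $\nabla^D(V)\to U$. By (3.3) and (2.3a),
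$$\varepsilon f(u)=(\mu P_0)\big(u(1-c)\big),\qquad\tau\operatorname{ev}\theta(u)=u(1-c).$$

**(4.3) Theorem.** *The $G$-module $U$ is a direct summand of $\nabla^{D_m}(V)$. Consequently, $\nabla^{D_m}(V')$ has no good filtration whenever $\dim V'\ge11m+1$. This applies with $m=p$ for odd $p$, and with $m=4$ for $p=2$.*

*Proof.* If $u(1-c)=0$, then $\varepsilon f(u)=0$, and so $\operatorname{ev}\theta(u)=0$ by (2.3a). Together with (2.3c), this shows that $u(1-c)\mapsto\operatorname{ev}\theta(u)$ is a well-defined $G$-homomorphism $U\to\nabla^{D_m}(V)$. It is a section of $\tau$.

If $V'=V\oplus V''$, then $\nabla^{D_m}(V)$ is a $G$-direct summand of $\nabla^{D_m}(V')$ by functoriality. Hence $H^1(G,\nabla^{D_m}(V'))\ne0$ by (4.1), and (1.5) excludes a good filtration. ∎

We can now prove the main result. Since (1.3) need not be injective, it does not follow formally from (4.3). This is where (2.3b) is needed.

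**(4.4) Theorem.** *Let $m$ be odd, and let $p\ge5$ be a prime dividing $m$.*

(a) *Over any field $K$ of characteristic $p$, the module $S^{D_m}_K$ has no Specht series, and is not a direct summand of a module with a Specht series.*

(b) *The module $S^{D_m}_{\mathbb Z}$ has no Specht series.*

*Proof.* Specht series and direct summands are preserved by extending scalars from $K$ to its algebraic closure $k$. A Specht series of $S^{D_m}_{\mathbb Z}$ gives one of $k\otimes S^{D_m}_{\mathbb Z}$, since its sections are free over $\mathbb Z$. Let $M$ be $S^{D_m}_k$ or $k\otimes S^{D_m}_{\mathbb Z}$, and put
$$X=V^{\otimes N}\otimes_{k\mathfrak S_N}M.$$
By (1.4) and (1.5), it suffices to prove that $H^1(G,X)\neq0$.

Write $T(-)=W^{\otimes m}\otimes_{k\mathfrak S_m}-$. The annihilator of $1-c$ in $kC$ is $k\nu$, and $k\mathfrak S_m$ is free over $kC$. Hence $J\cong k\mathfrak S_m/k\mathfrak S_m\nu$, and $u\mapsto u\otimes(1-c)$ induces an isomorphism
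$$W^{\otimes m}/W^{\otimes m}\nu\cong T(J).$$
By (3.3) we have $\nu\rho(f)=0$. So (2.3b,c) show that $\theta$ induces a $G$-homomorphism $\theta':T(J)\to X$. The composite
$$T(J)\xrightarrow{\ \theta'\ }X\xrightarrow{\ \tau\operatorname{ev}\ }U$$
sends $u\otimes(1-c)$ to $u(1-c)$, and so it is the multiplication map.

The sign module is the Specht module $S^{(1^m)}_k$. By (1.4), applying $T$ to $0\to J\to\tilde J\to\operatorname{sgn}\to0$ gives an exact sequence. Multiplication and (4.1) then yield a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&T(J)&\to&T(\tilde J)&\to&\Lambda^mW&\to&0\\
&&\downarrow&&\downarrow&&\Vert\\
0&\to&U&\to&\tilde U&\to&\Lambda^mW&\to&0.
\end{array}$$
Thus the map $H^1(G,T(J))\to H^1(G,U)$ sends the class of the upper row to the class of (4.2), which is non-zero. This map factors through $H^1(G,X)$. Therefore $H^1(G,X)\ne0$. ∎

In particular, $D_5$ is a counterexample with 56 rows and 80 columns. Taking $m$ to be a product of primes, one diagram serves for any finite set of characteristics $p\ge5$.

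The *good filtration dimension* of a module $X$ is the least $n$ for which there is an exact sequence $0\to X\to X_0\to\cdots\to X_n\to0$ in which every $X_i$ has a good filtration.

**(4.5) Corollary.** *In every positive characteristic, the good filtration dimensions of the Schur modules of diagrams are unbounded.*

*Proof.* Choose $m$ as in (4.3). Let $D$ be the union of $r$ copies of $D_m$ in disjoint rows and columns. Then
$$\nabla^D(V^{\oplus r})=\nabla^{D_m}(V^{\oplus r})^{\otimes r}.$$
By (4.3), the outer tensor power $U^{\boxtimes r}$ is a direct summand of this module over $G^r$. By (4.1) and the Künneth formula, $H^r(G^r,\nabla^D(V^{\oplus r}))\ne0$. Now (1.5) and dimension shifting show that the good filtration dimension is at least $r$. ∎

Theorem (1.4) fails for $p=2,3$, so the proof of (4.4) does not apply to these primes. In view of (4.3), we expect the following.

**(4.6) Conjecture.** *For $p=2$ and for $p=3$, there is a diagram $D$ such that $S^D_{\mathbb F_p}$ has no Specht series.*
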